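\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Classification of discrete conformal structures]{A short proof of the classification of discrete conformal structures on surfaces with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC (2020): 52C25, 52C26}
\keywords{Discrete conformal structures; Classification; Surfaces with boundary; Separation of variables}

\begin{abstract}
We give a short proof of Xu-Zheng's classification of the discrete conformal structures on ideally triangulated surfaces with boundary. After a change of variables, the integrability condition for the axioms reads $(a^2)'=(b^2)'$, where $a$ and $b$ are functions of different variables. Hence $a^2$ and $b^2$ are affine with a common slope. One formula then gives all six types of edges, and the sign of the slope determines which types can coexist. We also realize each admissible combination of types by an explicit example.
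\end{abstract}

\maketitle

\section{Introduction}

A discrete conformal structure is a rule that produces the edge lengths of a triangulated surface from one real parameter at each vertex. Glickenstein \cite{G} described such rules by axioms, and Glickenstein-Thomas \cite{GT} studied their classification on closed surfaces. On surfaces with boundary, examples were found by Guo-Luo \cite{GL}, Guo \cite{Guo} and Xu \cite{Xu}. Xu-Zheng \cite{XZ1} then formulated axioms in this setting and determined all their solutions. Their list is the starting point of the rigidity and existence results in \cite{XZ2}. In this paper, we derive the list by separation of variables. The proof is self-contained and uses only calculus.

\subsection{Definition of discrete conformal structures on surfaces with boundary}

Let $\Sigma$ be a compact connected surface with boundary components $B=\{1,\dots,N\}$. An ideal triangulation $\mathcal T$ of $\Sigma$ is obtained from a triangulation of a closed surface by removing a small open disk around each vertex. We write $E$, $E_+$ and $F$ for its sets of edges, oriented edges and faces, and denote their elements by $\{ij\}$, $(i,j)$ and $\{ijk\}$. The three boundary components adjacent to a face are taken to be distinct, as in \cite{XZ1}, where their parameters are varied independently.

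\begin{definition}[\cite{XZ1}, Definitions 1.1 and 1.2]\label{Def}
Let $\Omega\subseteq\mathbb R^N$ be non-empty, open and connected. A smooth map $d=d(f)$ from $\Omega$ to $\mathbb R^{E_+}$ is a \emph{discrete conformal structure} on $(\Sigma,\mathcal T)$ if $l_{ij}:=d_{ij}+d_{ji}>0$ and
\begin{align}
\sinh d_{ij}\sinh d_{jk}\sinh d_{ki}&=\sinh d_{ji}\sinh d_{kj}\sinh d_{ik}, &&\{ijk\}\in F,\label{compatible}\\
\frac{\partial l_{ij}}{\partial f_i}&=\coth d_{ij}, &&(i,j)\in E_+,\label{variation}\\
\frac{\partial d_{ij}}{\partial f_k}&=0, &&(i,j)\in E_+,\ k\neq i,j.\label{local}
\end{align}
\end{definition}

The domain $\Omega$ is left implicit in \cite{XZ1}. We allow any connected open set, including $\mathbb R^N$; see Remark \ref{Rmk: domain}. Condition (\ref{variation}) requires $d_{ij}\neq0$. Therefore
\[
\rho_{ij}:=\frac{\sinh d_{ij}}{\sinh d_{ji}}
\]
is smooth and has a constant sign $\varepsilon_{ij}=\varepsilon_{ji}\in\{1,-1\}$ on $\Omega$.

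\subsection{Classification of discrete conformal structures on surfaces with boundary}

We state Xu-Zheng's theorem with the signs as parameters, and name the six types as in \cite{XZ2}.

\begin{theorem}[\cite{XZ1}, Theorem 1.4]\label{Thm}
Let $d=d(f)$ be a discrete conformal structure on $(\Sigma,\mathcal T)$. There are constants $\alpha\in\mathbb R^N$, $\eta\in\mathbb R^E$ and $C\in\mathbb R^{E_+}$, with $C_{ij}+C_{ji}=0$ on edges and $C_{ij}+C_{jk}+C_{ki}=0$ on faces, such that each edge $\{ij\}$ has one of the following forms throughout $\Omega$. Here $u_i:=1+\alpha_ie^{2f_i}$.
\begin{description}
\item[(i)] The functions $u_i,u_j$ are non-zero with a common sign $\sigma$, and
\begin{align*}
\cosh l_{ij}&=-\varepsilon_{ij}\sigma\sqrt{u_iu_j}+\eta_{ij}e^{f_i+f_j},\\
\coth d_{ij}&=-\varepsilon_{ij}\frac{\alpha_ie^{2f_i}}{\sinh l_{ij}}\sqrt{\frac{u_j}{u_i}}+\frac{\eta_{ij}e^{f_i+f_j}}{\sinh l_{ij}}.
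\end{align*}
\item[(ii)] We have
\begin{align*}
\cosh l_{ij}&=-\varepsilon_{ij}\cosh(f_j-f_i-C_{ij})+\eta_{ij}e^{f_i+f_j},\\
\coth d_{ij}&=\varepsilon_{ij}\frac{\sinh(f_j-f_i-C_{ij})}{\sinh l_{ij}}+\frac{\eta_{ij}e^{f_i+f_j}}{\sinh l_{ij}}.
\end{align*}
\end{description}
Thus there are six types of edges:
\[
\begin{array}{c|ccc}
 &\text{(i) with }\sigma=1&\text{(i) with }\sigma=-1&\text{(ii)}\\ \hline
\varepsilon_{ij}=1&\text{(A1)}&\text{(A2)}&\text{(A3)}\\
\varepsilon_{ij}=-1&\text{(B1)}&\text{(B2)}&\text{(B3)}
\end{array}
\]
They combine as follows.
\begin{description}
\item[(a)] Each of (A1), (A2), (A3) can occur alone on $(\Sigma,\mathcal T)$, and no two of them occur in the same structure.
\item[(b)] None of (B1), (B2), (B3) can occur alone, and no two of them occur in the same structure.
\item[(c)] The mixtures that can occur on $(\Sigma,\mathcal T)$ are exactly (A1) with (B1), (A2) with (B2), and (A3) with (B3).
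\end{description}
\end{theorem}

\begin{remark}
The proof in \cite{XZ1} adapts the method of Glickenstein-Thomas \cite{GT}. It derives a first-order partial differential equation for $H=\log\rho_{ij}^2$ and differentiates it to get two nonlinear second-order ordinary differential equations. After solving these, it integrates a linear system for $\cosh l_{ij}$ in four separate cases.

We keep several ingredients of those proofs: the ratio $\rho_{ij}$, the identity (\ref{addition}) below, the use of a face to separate the variables and to match the constants at a vertex, and the count of signs on a face. Our contribution is the change of variables (\ref{variables}) and the resulting Lemmas \ref{Lem: separation} and \ref{Lem: integration}. The first replaces the nonlinear equations by the fact that a function with constant derivative is affine. The second replaces the four integrations by one use of the product rule.
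\end{remark}

\subsection{Organization of the paper}

In Subsection \ref{sub 1}, we rewrite the axioms in the new variables. In Subsection \ref{sub 2}, we solve the resulting system. In Subsection \ref{sub 3}, we deduce Theorem \ref{Thm}.

\section{Characterization of discrete conformal structures}

\subsection{A change of variables}\label{sub 1}

Set
\begin{equation}\label{variables}
x_i=e^{-2f_i},\qquad w_{ij}=e^{-f_i-f_j}\cosh l_{ij},\qquad q_{ij}=e^{f_j-f_i}\rho_{ij}.
\end{equation}
Then $w_{ij}=w_{ji}$ and $q_{ji}=1/q_{ij}$. We use $x$ as coordinates on $\Omega$, and write $\partial_i=\partial/\partial x_i$ and $\nabla=(\partial_1,\dots,\partial_N)$.

\begin{lemma}\label{Lem: system}
Let $d:\Omega\to\mathbb R^{E_+}$ be a smooth map with $d_{ij}\ne0$ and $l_{ij}>0$ that satisfies (\ref{local}). Then $d$ is a discrete conformal structure if and only if
\begin{align}
q_{ij}q_{jk}q_{ki}&=1 &&\text{on every face},\label{cocycle}\\
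\nabla w_{ij}&=-\tfrac12\left(q_{ji}\nabla x_i+q_{ij}\nabla x_j\right) &&\text{on every edge}.\label{gradient}
\end{align}
\end{lemma}

\begin{proof}
The exponentials cancel in the product $q_{ij}q_{jk}q_{ki}$, so (\ref{cocycle}) is (\ref{compatible}). Expanding $\sinh d_{ji}=\sinh(l_{ij}-d_{ij})$ gives
\begin{equation}\label{addition}
\sinh l_{ij}\coth d_{ij}-\cosh l_{ij}=\rho_{ji}.
\end{equation}
Since $\partial_i=-\frac12e^{2f_i}\,\partial/\partial f_i$, we have
\[
\partial_iw_{ij}=-\tfrac12e^{f_i-f_j}\Big(\sinh l_{ij}\frac{\partial l_{ij}}{\partial f_i}-\cosh l_{ij}\Big).
\]
By (\ref{addition}), this equals $-\frac12q_{ji}$ exactly when (\ref{variation}) holds for $(i,j)$. The same applies to $(j,i)$, and the other derivatives of $w_{ij}$ vanish by (\ref{local}).
\end{proof}

\subsection{Separation of variables}\label{sub 2}

In this subsection, $q_{ij}=1/q_{ji}$ and $w_{ij}=w_{ji}$ are arbitrary smooth functions on $\Omega$ with $\partial_kq_{ij}=0$ for $k\neq i,j$.

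\begin{lemma}\label{Lem: separation}
If (\ref{cocycle}) and (\ref{gradient}) hold, then one of the following is true.
\begin{description}
\item[(I)] There is $\alpha\in\mathbb R^N$ such that all the $x_i+\alpha_i$ are non-zero on $\Omega$ with one common sign $\sigma$, and on every edge
\begin{equation}\label{ratio}
q_{ij}^2=\frac{x_i+\alpha_i}{x_j+\alpha_j}.
\end{equation}
\item[(II)] Every $q_{ij}$ is constant. In this case we put $\alpha=0$.
\end{description}
\end{lemma}

\begin{proof}
Take an edge $\{ij\}$, a face $\{ijk\}$ containing it, and a product of open intervals $U\subseteq\Omega$. By (\ref{cocycle}), $q_{ij}=q_{ik}/q_{jk}$. The left side does not depend on $x_k$, so we may freeze $x_k$ on the right and obtain
\[
q_{ij}=\frac{a(x_i)}{b(x_j)}\quad\text{on }U,
\]
with $a,b$ smooth and nowhere zero. By (\ref{gradient}), the equality $\partial_i\partial_jw_{ij}=\partial_j\partial_iw_{ij}$ reads $a'/b=b'/a$, that is,
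\[
(a^2)'(x_i)=(b^2)'(x_j).
\]
Both sides therefore equal a constant $c$. If $c=0$, then $q_{ij}$ is constant on $U$. If $c\ne0$, then $a^2=c(x_i+\alpha_{ij})$ and $b^2=c(x_j+\alpha_{ji})$ for some constants $\alpha_{ij},\alpha_{ji}$, and $q_{ij}^2=(x_i+\alpha_{ij})/(x_j+\alpha_{ji})$ on $U$.

It remains to match the cases and the constants. In the two cases,
\[
\partial_i\log q_{ij}^2=0\qquad\text{and}\qquad \partial_i\log q_{ij}^2=\frac1{x_i+\alpha_{ij}},
\]
respectively. So the value of this derivative at a single point determines the case, and in the second case it determines $\alpha_{ij}$. Since $\Omega$ is connected, neither depends on $U$. The derivative is the same for the sides $(i,j)$ and $(i,k)$ of a face, because $q_{ij}/q_{ik}=q_{kj}$ does not depend on $x_i$. Going around the boundary component $i$, we see that all edges at $i$ are in the same case, and that in the second case they share one constant $\alpha_i:=\alpha_{ij}$. Since $\Sigma$ is connected, all edges are in the same case. Finally, (\ref{ratio}) forces $x_i+\alpha_i$ and $x_j+\alpha_j$ to have the same sign, which is then common to all of $B$.
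\end{proof}

\begin{lemma}\label{Lem: integration}
Suppose that $q$ satisfies (I) or (II). Then the solutions of (\ref{gradient}) are exactly
\begin{equation}\label{solution}
w_{ij}=\eta_{ij}-\tfrac12\big(q_{ji}(x_i+\alpha_i)+q_{ij}(x_j+\alpha_j)\big),\qquad \eta\in\mathbb R^E.
\end{equation}
\end{lemma}

\begin{proof}
By the product rule and $q_{ji}=1/q_{ij}$, the gradient of the right side of (\ref{solution}) is
\[
-\tfrac12\left(q_{ji}\nabla x_i+q_{ij}\nabla x_j\right)-\tfrac12\Big(x_j+\alpha_j-\frac{x_i+\alpha_i}{q_{ij}^2}\Big)\nabla q_{ij}.
\]
In the last term, the bracket vanishes in case (I) and $\nabla q_{ij}$ vanishes in case (II). So (\ref{solution}) solves (\ref{gradient}). Any two solutions differ by a constant, as $\Omega$ is connected.
\end{proof}

This factorization is the one familiar from Clairaut's equation: case (II) gives a family of planes, and case (I) gives an envelope of planes.

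\subsection{Proof of Theorem \ref{Thm}}\label{sub 3}

\emph{The formulas.} Apply the three lemmas to $d$. Since $u_i=e^{2f_i}(x_i+\alpha_i)$, multiplying (\ref{solution}) by $e^{f_i+f_j}$ gives
\begin{equation}\label{master}
\cosh l_{ij}=\eta_{ij}e^{f_i+f_j}-\tfrac12\left(\rho_{ji}u_i+\rho_{ij}u_j\right).
\end{equation}

In case (I), take $C=0$. Equation (\ref{ratio}) says that $\rho_{ji}=\varepsilon_{ij}\sqrt{u_j/u_i}$. Hence $\rho_{ji}u_i=\rho_{ij}u_j=\varepsilon_{ij}\sigma\sqrt{u_iu_j}$, and (\ref{master}) is the first formula of (i). By (\ref{addition}),
\[
\sinh l_{ij}\coth d_{ij}=\eta_{ij}e^{f_i+f_j}-(u_i-1)\rho_{ji},
\]
which is the second.

In case (II), put $C_{ij}=\log|q_{ij}|$. The relations required of $C$ follow from $q_{ij}q_{ji}=1$ and (\ref{cocycle}). Now $u_i=u_j=1$ and $\rho_{ji}=\varepsilon_{ij}e^{f_j-f_i-C_{ij}}$, so (\ref{master}) is the first formula of (ii). By (\ref{addition}),
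\[
\sinh l_{ij}\coth d_{ij}=\eta_{ij}e^{f_i+f_j}+\tfrac12(\rho_{ji}-\rho_{ij}),
\]
which is the second.

\medskip
\emph{The restrictions in (a), (b), (c).} An edge has only one type, however the constants are chosen. Indeed, substituting the formulas (i) or (ii) into (\ref{addition}) returns the corresponding expression for $\rho_{ji}$ above. Hence $\partial_i\log q_{ij}^2$ is positive, negative or zero according as the type lies in the first, second or third column of the table.

By Lemma \ref{Lem: separation}, all edges lie in the same column. By (\ref{cocycle}), $\varepsilon_{ij}\varepsilon_{jk}\varepsilon_{ki}=1$, so every face has an edge in the first row. These two facts give all the restrictions.

\medskip
\emph{The existence in (a) and (c).} Choose $c\in\{1,-1,0\}$, and let $s\in\mathbb R^N$ be $(1,1,\dots,1)$ or $(-2,1,\dots,1)$. Near $f=0$, where all $x_i=1$, put
\[
a_i=s_i\sqrt{1+c(x_i-1)/s_i^2},\qquad q_{ij}=a_i/a_j.
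\]
Then (\ref{cocycle}) holds. For $c=0$ we are in case (II). For $c=\pm1$ we are in case (I), with $\alpha_i=cs_i^2-1$ and $\sigma=c$. Define $w$ by (\ref{solution}), choosing $\eta$ so that every $w_{ij}$ equals $9/8$ at $f=0$. Near $f=0$, define $l_{ij}>0$ and $\rho_{ij}$ by (\ref{variables}), and set
\[
d_{ij}=\frac12\log\frac{1+\rho_{ij}e^{l_{ij}}}{1+\rho_{ij}e^{-l_{ij}}}.
\]
At $f=0$ we have $\rho_{ij}\in\{1,-2,-\frac12\}$, and $1<e^{l_{ij}}<2$ because $9/8<\cosh(\log 2)=5/4$. So the fraction is positive and different from $1$. On a small ball $\Omega$ about $0$, the $d_{ij}$ are therefore smooth, non-zero and satisfy (\ref{local}).

The definition of $d_{ij}$ rearranges to $\sinh d_{ij}=\rho_{ij}\sinh(l_{ij}-d_{ij})$, and $\rho_{ji}=1/\rho_{ij}$ gives $d_{ij}+d_{ji}=l_{ij}$. Thus $l$ and $\rho$ are the lengths and ratios of $d$. By Lemmas \ref{Lem: integration} and \ref{Lem: system}, $d$ is a discrete conformal structure.

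The values $c=1,-1,0$ give the three columns of the table. For the first choice of $s$, all edges lie in the first row. For the second, the edges at the boundary component $1$ lie in the second row and all others in the first, so any face adjacent to $1$ has both types. \qed

\begin{remark}\label{Rmk: domain}
The domain $\Omega$ is never all of $\mathbb R^N$, which is why existence is understood on an open subset. Indeed, some edge has $\varepsilon_{ij}=1$, and then $d_{ij},d_{ji}>0$ because their sum is positive. By (\ref{variation}), $l_{ij}$ decreases at a rate greater than $2$ along the direction $-(1,\dots,1)$, so it cannot stay positive on a whole ray.
\end{remark}

\begin{remark}
Lemmas \ref{Lem: separation} and \ref{Lem: integration} also apply to the axioms of \cite{GT} for closed surfaces. In the hyperbolic background geometry, these have $\cosh$ in place of $\sinh$ in (\ref{compatible}) and $\tanh$ in place of $\coth$ in (\ref{variation}). Take $\rho_{ij}=\cosh d_{ij}/\cosh d_{ji}$ and $w_{ij}=-e^{-f_i-f_j}\cosh l_{ij}$. The identity $\cosh l_{ij}-\sinh l_{ij}\tanh d_{ij}=\rho_{ji}$ then leads to the same system (\ref{cocycle}), (\ref{gradient}). In the spherical background geometry, take $\rho_{ij}=\cos d_{ij}/\cos d_{ji}$ and $w_{ij}=-e^{-f_i-f_j}\cos l_{ij}$, and use $\cos l_{ij}+\sin l_{ij}\tan d_{ij}=\rho_{ji}$.
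\end{remark}

\end{document}
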